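\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\KK{\mathbb K}
\newcommand\ZZ{\mathbb Z}
\newcommand\sig{\sigma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\ol{\overline}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Fract{Fract}
\DeclareMathOperator\GK{GKdim}
\DeclareMathOperator\height{ht}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ann{ann}
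\DeclareMathOperator\chr{char}

\begin{document}

\title{Catenarity in iterated $q$-skew polynomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that an iterated $q$-skew polynomial algebra whose automorphisms act diagonally on the generators is catenary, and that Tauvel's height formula holds in each of its prime quotients. There is one proviso: in characteristic zero, the skew derivations whose parameters are roots of unity must be locally finite. This extends the theorem of Goodearl and Launois on quantum nilpotent algebras, which requires a torus action, locally nilpotent skew derivations and generic parameters. The proviso cannot be dropped for any root of unity. Normal separation fails in this generality, and is replaced by a condition on Martindale rings of quotients.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns chains of prime ideals in iterated skew polynomial algebras. A ring is \emph{catenary} if, for any primes $P\subseteq Q$, the length of a saturated chain of primes from $P$ to $Q$ depends only on $P$ and $Q$. In an affine commutative algebra that length is a difference of dimensions. The noncommutative form of this statement is that every prime quotient $S$ should satisfy \emph{Tauvel's height formula} \cite{Tau}:
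$$
\height(Q)+\GK(S/Q)=\GK(S)\qquad\text{for all } Q\in\Spec S.
$$

Catenarity was proved by Schelter for affine PI algebras \cite{Sch}, by Gabber for enveloping algebras of solvable Lie algebras (see \cite[Ch.~9]{KL}), and by Lenagan for those of solvable Lie superalgebras \cite{Len}. Goodearl and Lenagan \cite{GLen} turned Gabber's method into a general criterion. Its ring-theoretic hypothesis is \emph{normal separation}: whenever $P\subsetneq Q$ are primes, some nonzero normal element of the quotient by $P$ lies in $Q/P$. Cauchon verified this hypothesis for quantum matrices \cite{Ca2}, and Yakimov for quantum Schubert cells \cite{Yak}. The most general result of this kind known to us is due to Goodearl and Launois \cite{GL}, who proved normal separation and catenarity for all quantum nilpotent algebras. The height formula for those algebras had been obtained earlier in \cite{GLL}. In the other direction, Bell and Sigurdsson \cite{BS} found that adjoining one derivation to a polynomial ring can destroy catenarity.
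\medskip

A quantum nilpotent algebra is an iterated $q$-skew polynomial algebra with three further properties. Its automorphisms all come from a torus acting on the whole algebra, its skew derivations are locally nilpotent, and its parameters are not roots of unity. We show that the first two properties are not needed for catenarity. We also allow roots of unity, including $1$, at any of the steps. In positive characteristic this costs nothing. In characteristic zero it requires local finiteness, and only at those steps.

\subsection{$q$-skew towers}
Fix a field $\KK$, and consider an iterated skew polynomial algebra
\begin{equation}\label{tower}
R=\KK[x_1;\sig_1,\de_1][x_2;\sig_2,\de_2]\cdots[x_N;\sig_N,\de_N].
\end{equation}
All the maps $\sig_j$ and $\de_j$ are $\KK$-linear, so that $\sig_1=\mathrm{id}$ and $\de_1=0$.

\begin{definition}\label{deftower}
We call $R$ a \emph{$q$-skew tower} if
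\begin{enumerate}[(i)]
\item $\sig_j(x_i)\in\KK^*x_i$ for all $i<j$;
\item for each $j$ there is a scalar $q_j\in\KK^*$ such that $\sig_j\de_j=q_j\de_j\sig_j$.
\end{enumerate}
\end{definition}

Our main result is as follows.

\begin{theorem}\label{main}
Let $R$ be a $q$-skew tower over a field $\KK$. If $\chr\KK=0$, assume that $\de_j$ is locally finite for those $j$ such that $q_j$ is a root of unity. Then every saturated chain of primes between two primes $P\subseteq Q$ of $R$ has length $\GK(R/P)-\GK(R/Q)$. In particular, $R$ is catenary and Tauvel's height formula holds in every prime quotient of $R$.
\end{theorem}

The case where no $q_j$ is a root of unity contains \cite[Theorem 1.2]{GL}. It also covers the algebras to which Cauchon's deleting derivations algorithm applies \cite{Ca1}, where no torus is needed, and the iterated skew polynomial algebras of Goodearl and Letzter \cite{GLet}, where local nilpotence is not assumed. The case where every $\sig_j$ is the identity contains Gabber's theorem. Steps of these two kinds, and steps at other roots of unity, may be mixed in any order. Example \ref{exfinite} shows that the hypothesis in characteristic zero cannot be omitted for any root of unity. Example \ref{exskew} shows that condition (ii) cannot be omitted, even for locally nilpotent $\de_j$.

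The algebras in Theorem \ref{main} need not have normal separation (Example \ref{exnormal}). In Section \ref{secfrac} we introduce a weaker property, fractional separation, and show that it suffices for catenarity. We establish it by induction on $N$. Section \ref{secweights} supplies a substitute for the torus and for local nilpotence, and Section \ref{secstep} carries out the induction step. The proof of Theorem \ref{main} is completed in Section \ref{secmain}, which also contains the examples.

\subsection{Notation and conventions}
In $A[X;\sig,\de]$ we have $Xa=\sig(a)X+\de(a)$. If $\sig\de=q\de\sig$, then by \cite[Lemma 6.2]{G},
\begin{equation}\label{leib}
\begin{aligned}
\de^n(ab)&=\sum_{i=0}^n\binom ni_{q^{-1}}\sig^{n-i}\de^i(a)\,\de^{n-i}(b),\\
X^na&=\sum_{i=0}^n\binom ni_{q^{-1}}\sig^{n-i}\de^i(a)\,X^{n-i}.
\end{aligned}
\end{equation}
A $\sig$-stable denominator set $\mathcal S$ in $A$ is also one in $A[X;\sig,\de]$, with localization $A\mathcal S^{-1}[X;\sig,\de]$; see \cite[\S1]{G}. For a set $\Gamma$ of operators on a ring, a \emph{$\Gamma$-ideal} is a $\Gamma$-stable ideal, and $\Gamma$-prime ideals are defined as usual in terms of products of $\Gamma$-ideals. An ideal is \emph{regular} if it contains a regular element.

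An \emph{admissible algebra} is a nonzero factor algebra of a $q$-skew tower. The \emph{dimension} of a module always means its GK-dimension, unless a field is specified. We use the following facts.

\begin{enumerate}[(D1)]
\item A $q$-skew tower is an Auslander-regular, Cohen-Macaulay noetherian domain of dimension $N$ \cite[Proposition 4.6]{GL}. Hence dimension is exact, and is an integer for nonzero finitely generated modules over admissible algebras.
\item Let $M$ be an $(A,B)$-bimodule which is finitely generated on both sides. Then $M$ has the same dimension on both sides, and this is also the dimension of $A$, and of $B$, modulo the annihilator of $M$. Moreover, $\GK(L\otimes_AM)\le\GK(L)$ for every right $A$-module $L$. If $c$ is regular in an admissible algebra $B$, then $\GK(B/cB)<\GK(B)$. See \cite[Ch.~5]{KL}.
\item (Gabber's Maximality Principle \cite{Bj}, \cite[\S2]{YZ}.) Let $E$ be a module over a $q$-skew tower all of whose nonzero submodules have dimension $n$, and let $M\subseteq E$ be a finitely generated submodule. Then the sum of the submodules $M'\supseteq M$ with $\GK(M'/M)\le n-2$ is finitely generated.
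\end{enumerate}

\emph{In Sections \ref{secfrac}--\ref{secstep}, the field $\KK$ is algebraically closed.}

\section{Fractional separation}\label{secfrac}

\subsection{Pure algebras}
Let $B$ be an admissible algebra of dimension $n$. By (D1) and (D2), its largest right ideal of dimension less than $n$ is two-sided, and is also the largest such left ideal. We call $B$ \emph{pure} if this ideal is zero. If $B$ is $\sig$-prime for an automorphism $\sig$, then $B$ is semiprime and its nonzero $\sig$-ideals are regular, so $B$ is pure. The following lemma goes back to Joseph and Small \cite{JS}.

\begin{lemma}\label{pure}
Let $B$ be pure of dimension $n$. Then $B$ has an artinian quotient ring $\Fract B$, and $\GK(B/\fp)=n$ for all minimal primes $\fp$. An ideal $\fa$ is regular if and only if $\GK(B/\fa)<n$, if and only if $\fa$ lies in no minimal prime.
\end{lemma}

\begin{proof}
Write $0=\fp_k\cdots\fp_1$ with minimal primes $\fp_i$. Let $M_i$ be the left annihilator of $\fp_i\cdots\fp_1$, with $M_0=0$. Then $M_i\fp_i\subseteq M_{i-1}$, and $B/M_{i-1}$ embeds in a free left module. Thus $\GK(B/\fp_i)=n$ whenever $M_i\ne M_{i-1}$. The product of these $\fp_i$ is zero, so they include all the minimal primes.

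Let $\fn$ be the prime radical, and let $c$ be regular modulo $\fn$. The module $B/cB$ is filtered by quotients of the modules $(B/(cB+\fn))\otimes_B(\fn^i/\fn^{i+1})$, so it has dimension less than $n$. If $bc=0$, then $bB$ is a quotient of $B/cB$, whence $b=0$. By symmetry $c$ is regular, and Small's Theorem provides the artinian quotient ring. An ideal lying in no minimal prime contains such an element $c$. The remaining implications follow from (D2) and the first paragraph.
\end{proof}

\subsection{Martindale rings and heights}
For a pure algebra $B$ and a set $\Gamma$ of operators on $B$, put
$$
T_\Gamma(B):=\{t\in\Fract B\mid t\fb+\fb t\subseteq B\text{ for some regular $\Gamma$-ideal }\fb\}.
$$
This is a subring of $\Fract B$ containing $B$. When $\Gamma$ is empty we write $T(B)$. If $B$ is prime, $T(B)$ is its symmetric Martindale ring of quotients, and contains the center of $\Fract B$.

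\begin{definition}
Let $R$ be admissible. We say that $\Spec R$ has \emph{fractional separation} if $1\in\fa\,T(S)$ for every prime quotient $S$ of $R$ and every nonzero ideal $\fa$ of $S$.
\end{definition}

If $\fa$ contains a nonzero normal element $u$, then $u^{-1}\in T(S)$. Thus normal separation implies fractional separation, and the next result extends the criterion of \cite{GLen} in our setting.

\begin{proposition}\label{bridge}
Let $R$ be a $q$-skew tower such that $\Spec R$ has fractional separation. If $P\subsetneq Q$ are primes with $\height(Q/P)=1$, then $\GK(R/Q)=\GK(R/P)-1$.
\end{proposition}

\begin{proof}
Put $S=R/P$, $F=\Fract S$ and $n=\GK(S)$, and regard $Q$ as an ideal of $S$. Finitely generated right submodules of $F$ embed in $S$, so (D3) applies to $S\subseteq F$. Hence
$$
\widetilde S:=\{t\in F\mid \GK((tS+S)/S)\le n-2\}
$$
is a finitely generated right $S$-module. It is also a left $S$-module. Therefore $\fc:=\{s\in S\mid s\widetilde S\subseteq S\}$ is a nonzero ideal.

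Since $1\in Q\fc\,T(S)$, there is a nonzero ideal $\fa$ such that $1\in Q\fc M$, where $M:=\{t\in F\mid t\fa\subseteq S\}$. Let $\fb$ be the ideal $\{s\in S\mid Ms\subseteq\widetilde S\}$. Then
$$
0\ne\fa\subseteq\fb\subseteq Q\fc M\fb\subseteq Q\fc\widetilde S\subseteq Q.
$$
The bimodule $M$ is finitely generated on the left, as $\fa$ is regular. So the right module $S/\fb$ embeds in a finite direct sum of copies of $F/\widetilde S$. By exactness, $F/\widetilde S$ has no nonzero submodule of dimension at most $n-2$. Thus $S/\fb$ is pure of dimension $n-1$. Now $Q$ contains a prime minimal over $\fb$, and equals it because $\height(Q)=1$. Lemma \ref{pure} completes the proof.
\end{proof}

\subsection{Actions of solvable groups}\label{ssgroups}
Let a linear algebraic group $G$ act rationally on a pure algebra $B$. Then $T_G(B)$ is the sum of the finite dimensional rational $G$-submodules of $T(B)$. Indeed, if a regular $G$-ideal $\fb$ is generated as a right ideal by a finite dimensional $G$-submodule $V$, then $\{t\mid t\fb\subseteq B\}$ embeds equivariantly in $\operatorname{Hom}_\KK(V,B)$. Conversely, if $V\subseteq T(B)$ is finite dimensional and $G$-stable, then $\{b\in B\mid VBb+bBV\subseteq B\}$ is a regular $G$-ideal.

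The first two steps of the next proof use techniques from the theory of rational ideals of Moeglin--Rentschler, Vonessen and Lorenz; see \cite{Lor}.

\begin{lemma}\label{primeG}
Let $S$ be a prime admissible algebra such that $\Spec S$ has fractional separation, and let a connected solvable group $G$ act rationally on $S$. Then $1\in\fa\,T_G(S)$ for every nonzero $G$-ideal $\fa$.
\end{lemma}

\begin{proof}
Let $Z$ be the center of $\Fract S$, and set $Z_G:=Z\cap T_G(S)$.

\emph{Step 1: $Z$ is the field of fractions of $Z_G$.} Given $z\in Z$, choose $s_1\in S\setminus\{0\}$ with $zs_1\in S$. The $Z$-span $V$ of $Gs_1$ has a finite basis $s_1,\dots,s_k$ contained in $S$. The group $G$ acts semilinearly on the line $\bigwedge_Z^kV$. In this line, the $\KK$-span $E$ of the exterior products of elements of $S\cap V$ is a nonzero rational $G$-module. By the Lie--Kolchin Theorem it contains an eigenvector $e$, and then $E\subseteq Z_Ge$. Both $w:=s_1\wedge\dots\wedge s_k$ and $zw$ lie in $E$, so $z$ is a quotient of elements of $Z_G$.

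\emph{Step 2: if $\fc$ is a nonzero ideal of $S$, then $\fc Z$ contains a nonzero $G$-ideal of $S$.} The functions $\phi\in S\otimes\mathcal O(G)$ such that $\phi(g)\in g(\fc)$ for all $g\in G$ form an $S$-bimodule. It is nonzero, since it contains $g\mapsto g(c)$ for $c\in\fc$. Choose a nonzero member $\phi=\sum_{i=1}^kb_i\otimes f_i$ with $k$ minimal. For $s\in S$, the member $b_1s\phi-\phi sb_1$ is shorter, so $b_1sb_i=b_isb_1$ for all $i$. By Martindale's lemma \cite{Mar}, this identity forces $b_i\in Zb_1$. Hence $g^{-1}(b_1)\in\fc Z$ for all $g$ in the dense open set where $\phi(g)\neq0$. As the action is rational, the same holds for all $g\in G$. The ideal generated by $Gb_1$ is as required.

\emph{Step 3.} Write $1=\sum a_it_i$ with $a_i\in\fa$ and $t_i\in T(S)$, and choose a nonzero ideal $\fc$ with $t_i\fc+\fc t_i\subseteq S$ for all $i$. Let $\fb\subseteq\fc Z$ be a nonzero $G$-ideal of $S$. As $\fb$ is finitely generated, Step 1 gives a nonzero $c\in Z_G$ and a finite set $E\subseteq Z_G$ with $c\fb\subseteq\fc E$. Take a nonzero $G$-ideal $\fd$ with $E\fd\subseteq S$. Then $ct_i\fb\fd$ and $\fd\fb ct_i$ lie in $S$, so $ct_i\in T_G(S)$. Consequently $c\in\fa\,T_G(S)\cap Z$. This nonzero rational $G$-module contains an eigenvector. The inverse of that eigenvector is again an eigenvector in $Z$, so it lies in $T_G(S)$. Therefore $1\in\fa\,T_G(S)$.
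\end{proof}

\begin{proposition}\label{pureG}
Let $B$ be a pure algebra such that $\Spec B$ has fractional separation, and let a solvable linear algebraic group $G$ act rationally on $B$. Then $1\in\fa\,T_G(B)$ for every regular $G$-ideal $\fa$.
\end{proposition}

\begin{proof}
Finite intersections of regular ideals are regular, so passing to the identity component of $G$ does not change $T:=T_G(B)$. Thus we may take $G$ connected. Put $F=\Fract B$. We induct on the nilpotence index of the radical of $F$.

Suppose that $F$ is semisimple. The minimal primes $\fp_i$ of $B$ are $G$-stable, and $\mathfrak e:=\sum_i\ann(\fp_i)$ is a regular $G$-ideal of both $B$ and $\prod_iB/\fp_i$. Replacing ideals of denominators $\fb$ by $\mathfrak e\fb\mathfrak e$, we see that $T=\prod_iT_G(B/\fp_i)$. Now apply Lemma \ref{primeG}.

Otherwise, let $U$ be the last nonzero power of the radical of $F$. Then $U^2=0$. Use bars for images in $F/U$. The algebra $\ol B$ is an order in $F/U$. It is pure, since an ideal of smaller dimension would be killed by a regular element of $B$. Its regular $G$-ideals are the images of those of $B$. Put $T_0:=T_G(\ol B)$. By induction, $\ol\fb T_0=T_0$ for all regular $G$-ideals $\fb$ of $B$. Set
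$$
T':=\{t\in F\mid t\fb\subseteq B\text{ for some regular $G$-ideal }\fb\}.
$$
The equalities $\ol\fb T_0=T_0$ give
\begin{equation}\label{Tprime}
\ol{T'}\subseteq T_0,\qquad U\cap T'=(U\cap B)T_0 .
\end{equation}
Also, since ideals are finitely generated, no nonzero element of $F/T'$ is killed on the right by a regular $G$-ideal.

We claim that $\ol{T'}=T_0$. Let $t\in F$ with $\ol t\in T_0$, and choose a regular $G$-ideal $\fb$ with $t\fb\subseteq B+U$. By \eqref{Tprime}, $V:=(U+T')/T'$ is a right $T_0$-module. The right $B$-linear map $\phi:\fb\to V$, $b\mapsto tb+T'$, vanishes on $\fb(U\cap B)$. The bimodule $(\fb\cap U)/\fb(U\cap B)$ is killed on the left by $\fb$, so its right annihilator is a regular $G$-ideal by (D2). Hence $\phi$ vanishes on $\fb\cap U$, and is defined on $\ol\fb$. Write $1=\sum\ol b_it_i$ with $b_i\in\fb$ and $t_i\in T_0$, and let $\nu\in U$ represent $\sum\phi(\ol b_i)t_i$. Choose a regular $G$-ideal $\fc\subseteq\fb$ with $t_i\ol\fc\subseteq\ol B$ for all $i$. For $c\in\fc$,
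$$
\nu c+T'=\sum\phi(\ol b_i)\,t_i\ol c=\phi(\ol c)=tc+T'.
$$
Thus $t-\nu\in T'$, which proves the claim.

Next, $T'=T$. To see this, let $\fb$ be a regular $G$-ideal and $M=\{t\in F\mid t\fb\subseteq B\}$. This bimodule is finitely generated on the left. Every finite subset of $T_0$ lies in a $\ol B$-sub-bimodule that is finitely generated on both sides. By \eqref{Tprime}, it follows that $\ol M$ and $M\cap U$ are finitely generated on the right, and so is $M$. By (D2), the left annihilator of $M/B$ is a regular $G$-ideal. Hence $M\subseteq T$.

Finally, $1\in\ol\fa T_0$ now shows that $\fa T$ contains $1+\nu$ for some $\nu\in U\cap T$. This element has inverse $1-\nu\in T$.
\end{proof}

If $\sig$ is an automorphism of $B$ and $B$ is spanned by $\sig$-eigenvectors, we may take for $G$ the Zariski closure of $\langle\sig\rangle$. Then $T_G(B)=T_\sig(B)$, and this ring is spanned by $\sig$-eigenvectors.

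\subsection{Two transfer results}

\begin{lemma}\label{finite}
Let $R'\subseteq R$ be admissible algebras, with $R$ finitely generated as a left and as a right $R'$-module. If $\Spec R'$ has fractional separation, then so does $\Spec R$.
\end{lemma}

\begin{proof}
Let $S$ be a prime quotient of $R$ and $B$ the image of $R'$ in $S$. Both have the same dimension $n$. The largest right $B$-submodule of $S$ of dimension less than $n$ is a left ideal of $S$, so it is zero by (D2). The same holds on the other side. Hence $B$ is pure and its regular elements are regular in $S$, so that $\Fract B\subseteq\Fract S$.

Let $\fb$ be a regular ideal of $B$. The $(B,S)$-bimodule $S/\fb S$ has dimension less than $n$, so $\fb S$ contains a nonzero ideal of $S$. So does $S\fb$. It follows that $T(B)\subseteq T(S)$. If $\fa$ is a nonzero ideal of $S$, then $\fa\cap B$ is regular by Lemma \ref{pure}. Proposition \ref{pureG}, with $G$ trivial, gives $1\in(\fa\cap B)T(B)\subseteq\fa\,T(S)$.
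\end{proof}

The second result is an analogue of \cite[Theorem 5.3]{Gmur}, which treats normal separation.

\begin{lemma}\label{descent}
Let $R$ be an admissible algebra spanned by the eigenvectors of an automorphism $h$. Assume that $1\in I\,T_h(S)$ for every $h$-prime quotient $S$ of $R$ and every nonzero $h$-ideal $I$ of $S$. Then $\Spec R$ has fractional separation.
\end{lemma}

\begin{proof}
Let $P\in\Spec R$. After factoring out the largest $h$-ideal in $P$, we may assume that $R$ is $h$-prime and that $P$ contains no nonzero $h$-ideal. Grade $R$ and $W:=T_h(R)$ by the eigenvalues of $h$, and use bars for cosets modulo $P$.

Let $t\in W$, with $t\fb+\fb t\subseteq R$ for a nonzero $h$-ideal $\fb$. Then $\fb t(\fb\cap P)\subseteq P$, whence $t(\fb\cap P)\subseteq P$. So $\ol b\mapsto\ol{tb}$ is a well-defined right module map on $\ol\fb$. It is left multiplication by an element $\ol t\in T(R/P)$, and $t\mapsto\ol t$ is a ring homomorphism extending $R\to R/P$.

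Let $\fa\supsetneq P$ be an ideal. Choose $f\in\fa\setminus P$ with the least possible number $s$ of homogeneous components. Any element of $\fa W$ with fewer than $s$ components maps to zero, as one sees by multiplying it on the right by the homogeneous elements of an ideal of denominators. Let $f_0$ be a nonzero component of $f$. The hypothesis, applied to $Rf_0R$, gives $1=\sum r_if_0w_i$ with homogeneous $r_i\in R$ and $w_i\in W$, each term having trivial degree. Put $z=\sum r_ifw_i\in\fa W$. This element has at most $s$ components, and the one of trivial degree is $1$. The elements $zr-rz$, for homogeneous $r\in R$, and the element $f-zf_0$ all have fewer than $s$ components. Hence $\ol z$ is central and nonzero. It is therefore a unit of $T(R/P)$, and it lies in $\ol\fa\,T(R/P)$.
\end{proof}

\section{Weights and polynomial relations}\label{secweights}

\subsection{Basic assumptions}\label{basic}
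In this section and the next, $R=A[X;\sig,\de]$ is the last step of a $q$-skew tower, with $\sig\de=q\de\sig$. The automorphism $\sig$ extends to an automorphism $h$ of $R$ with $h(X)=qX$.

Our goal is Proposition \ref{relation}. The torus of a quantum nilpotent algebra will be replaced by conjugations by units in a localization. The idea of correcting the generators by means of locally finite conjugations is taken from Panov \cite{Pan1,Pan2}. Here it has to be applied to arbitrary factor rings, and to conjugations that need not be semisimple.

\subsection{Weight structures}
An action of an abelian group $G$ on an algebra is \emph{diagonal} if the algebra is spanned by eigenvectors. A \emph{$G$-localization} of a noetherian algebra with such an action is the result of finitely many successive localizations at two-sided denominator sets of eigenvectors. The denominators may be zero-divisors. Recall that ideals extend to ideals under localizations of noetherian rings.

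For a unit $u$, write $\Ad u$ for the automorphism $a\mapsto uau^{-1}$. The semisimple part of a locally finite automorphism is again an automorphism, and preserves every subspace that the original one preserves.

\begin{definition}\label{weight}
Let $G$ act diagonally on a nonzero noetherian algebra $L$. A \emph{weight structure} on $L$ is a list of units $u_1,\dots,u_r$, all $G$-eigenvectors, with the following properties.
\begin{enumerate}[(W1)]
\item Each $\Ad u_i$ is locally finite on $L$. If $\rho_i$ denotes its semisimple part, then $u_j$ is a $\rho_i$-eigenvector for $j\ge i$. The $\rho_i$ then commute with each other and with $G$. So $H:=G\times\ZZ^r$ acts diagonally on $L$, the $i$-th generator of $\ZZ^r$ (also written $\rho_i$) acting as $\rho_i$.
\item There are characters $\om_i$ of $H$, extending the $G$-weights of the $u_i$, with
$$
\om_i(\rho_i)=1,\qquad\om_i(\rho_j)\,\om_j(\rho_i)=1,
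$$
such that the weights of $H$ on $L$ lie in finitely many cosets of the group
$$
\Omega:=\{\chi\mid\chi^n\in\langle\om_1,\dots,\om_r\rangle\text{ for some }n>0\}.
$$
\item This is required only if $\chr\KK=p>0$. Each $\Ad u_i$ equals $\rho_i$, and $u_i$ has weight $\om_i$. The ring $L^H$ contains a finitely generated extension field $k$ of $\KK$ over which every weight space of $L$ is finite dimensional on each side. Finally, $L$ is a finitely generated module on each side over the subring $C:=k[u_1^{\pm1},\dots,u_r^{\pm1}]$.
\end{enumerate}
\end{definition}

In characteristic $p$, the $u_i$ commute with $L^H$, and with each other up to scalars. The three conditions persist if all the $u_i$ are replaced by their $p^m$-th powers, which does not change the weight spaces, or if $k$ is replaced by $k^{p^m}$. We refer to these operations as \emph{shrinking}.

\begin{lemma}\label{step}
Let $L_1=L_0[X;\sig,\de]$ carry a diagonal action of $G$ which preserves $L_0$ and has $X$ as an eigenvector. Assume that some $h\in G$ acts as $\sig$ on $L_0$ and sends $X$ to $qX$, and that $L_0$ has a weight structure. After shrinking if $\chr\KK>0$, the following hold.

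{\rm(a)} Condition {\rm(W1)} holds in $L_1$. There is an $H$-eigenvector $y\in X+L_0$, and its weight $\chi$ satisfies $\chi(h)=q$ and $\chi(\rho_i)=\om_i(h)^{-1}$. Write $L_1=L_0[y;\sig,\de']$.

{\rm(b)} If $\chi\in\Omega$, then $q$ is a root of unity. If $\chi\notin\Omega$, then $\de'$ is nilpotent.

{\rm(c)} If $\chr\KK>0$, then $\Ad u_i=\rho_i$ on $L_1$, and $y$ can be chosen so that $\de'(C)=0$.
\end{lemma}

\begin{proof}
(a) We have $u_iXu_i^{-1}\in\om_i(h)^{-1}X+L_0$. Hence $\Ad u_i$ is locally finite on $\KK X+L_0$, and so on $L_1$. The subspace $\KK X+L_0$ is $H$-stable, and we take for $y$ the appropriate weight component of $X$.

(b) Suppose that $\chi^n=\om:=\prod\om_i^{m_i}$ with $n>0$, and put $\rho:=\prod\rho_i^{m_i}$. By (W2), $\om(\rho)=1$. By (a), $\chi(\rho)=\om(h)^{-1}=q^{-n}$. Hence $1=\chi(\rho)^n=q^{-n^2}$.

Since $\de'(c)=yc-\sig(c)y$, the map $\de'$ multiplies weights by $\chi$. If $\chi\notin\Omega$, then $\chi$ has infinite order modulo $\Omega$. So $(\de')^s=0$, where $s$ is the number of cosets in (W2).

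(c) As $\Ad u_i$ is semisimple on $L_0$ and locally finite on $\KK X+L_0$, its $p^m$-th power is semisimple on $L_1$ for large $m$. After shrinking, we thus have $\Ad u_i=\rho_i$ on $L_1$. Then $\de'(u_i)=0$ for any $y$ as in (a).

Let $M_\chi$ be the $\chi$-weight space of $L_0$. Then $M:=M_\chi\oplus ky$ is a module of finite length over the commutative ring $k\otimes_\KK k$. Its quotient $M/M_\chi\cong k$ is killed by all the elements $z\otimes1-1\otimes z$. So we can choose a new $y$ in $y+M_\chi$ lying in the primary component of $M$ on which these elements act nilpotently. For large $m$ this $y$ commutes with $k^{p^m}$. After shrinking $k$ we get $\de'(k)=0$, since $\sig$ fixes $k$.
\end{proof}

\begin{proposition}\label{exist}
Let an abelian group $G$ act on a $q$-skew tower $R$, with all the $x_i$ as eigenvectors. For every proper $G$-ideal $I$, some nonzero $G$-localization of $R/I$ has a weight structure.
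\end{proposition}

\begin{proof}
We induct on $N$, the case $N=0$ being trivial. Write $R=A[X;\sig,\de]$ and put $G':=G\times\langle h\rangle$. Let $I_0$ be the span of the $G'$-eigenvectors in $I\cap A$. This is a proper $G'$-ideal of $A$. It is $\de$-stable, because $\de(a)=Xa-\sig(a)X$. By induction, $A/I_0$ has a nonzero $G'$-localization $L_0$ with a weight structure.

The algebra $L_1:=L_0[X;\sig,\de]$ is a $G'$-localization of $R/I_0R$. The ideal $I/I_0R$ contains no nonzero $G'$-eigenvector of the coefficient ring $A/I_0$. This property survives each localization, by clearing denominators. Hence $I_1:=IL_1$ is a proper $G$-ideal of $L_1$. Take $y$, $\chi$ and $\de'$ from Lemma \ref{step}, applied to $G'$. We distinguish three cases:
\begin{enumerate}[(1)]
\item $\chi\in\Omega$;
\item $\chi\notin\Omega$, and some power of $y$ lies in $I_1$;
\item $\chi\notin\Omega$, and no power of $y$ lies in $I_1$.
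\end{enumerate}
In cases (1) and (2), put $L:=L_1/I_1$. It is spanned by the images of the $L_0y^j$, and finitely many $j$ suffice in case (2). Restricting all characters to $G\times\ZZ^r$, we see that $L$ satisfies (W1) and (W2).

In case (3), fix $s$ with $(\de')^s=0$. For an eigenvector $c\in L_0$ we have $\de'(c)=yc-\mu cy$ with $\mu\in\KK^*$. Iterating this $s$ times gives $cy^s\in yL_1$ and $y^sc\in L_1y$. Thus we may form $L_2:=L_1[y^{-1}]=\bigoplus_{j\in\ZZ}L_0y^j$. Iterating the identity $y^{-1}c=\sig^{-1}(c)y^{-1}-y^{-1}\de'\sig^{-1}(c)y^{-1}$ gives
\begin{equation}\label{yinv}
y^{-1}L_0\subseteq L_0y^{-1}+\dots+L_0y^{-s}.
\end{equation}
We show that $u_1,\dots,u_r$ and $u_{r+1}:=y$ satisfy (W1) and (W2) in $L_2$.

Let $i\le r$. The automorphism $\Ad u_i$ preserves each $\mathcal F_m:=\sum_{j\le m}L_0y^j$. It acts on $\mathcal F_m/\mathcal F_{m-1}\cong L_0$ as a scalar multiple of $\Ad u_i$, so it is locally finite on $\mathcal F_{-1}/\mathcal F_{-s-1}$. By \eqref{yinv}, the span of the elements $u_i^my^{-1}u_i^{-m}$ embeds in this quotient, and so is finite dimensional. Therefore $\Ad u_i$ is locally finite on $L_2$.

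Next, $ycy^{-1}=\sig(c)+\de'(c)y^{-1}$ for $c\in L_0$. If $c$ has weight $w$, the nonzero elements $(\de')^j(c)y^{m-j}$, $j\ge0$, span a finite dimensional space of weight $w\chi^m$. On it, $\Ad y$ is triangular with diagonal entries $(w\chi^j)(h)$. This proves (W1). Extend each character $w$ of $G'\times\ZZ^r$ to a character $\widehat w$ of $G'\times\ZZ^{r+1}$ by $\widehat w(\rho_{r+1}):=w(h)$. Let $\om_{r+1}$ be the extension of $\chi$ with $\om_{r+1}(\rho_{r+1})=1$. We have just seen that each weight of $L_2$ is the product of a power of $\om_{r+1}$ with $\widehat w$ for some weight $w$ of $L_0$. Moreover,
$$
\widehat\om_i(\rho_{r+1})\,\om_{r+1}(\rho_i)=\om_i(h)\chi(\rho_i)=1.
$$
So (W2) holds with $\widehat\om_1,\dots,\widehat\om_r,\om_{r+1}$. Both conditions pass to the nonzero algebra $L:=L_2/I_1L_2$ on restricting to $G$.

In each case $L$ is a $G$-localization of $R/I$, so the proof is complete in characteristic zero. Let $\chr\KK=p$. In case (3), $L_2$ is a finitely generated module over $C[y^{\pm1}]$, on which $\Ad y$ is semisimple. So a $p$-power of $\Ad y$ is semisimple on $L_2$. After replacing all the $u_i$ by $p^m$-th powers, the first sentence of (W3) therefore holds in all three cases. In case (1), choose $n>0$ and a monomial $u$ in the $u_i^{\pm1}$ of weight $\chi^n$, and put $z:=u^{-1}y^n$. In the other cases put $z:=1$. Then $z$ is invariant and commutes with $k$, and $L$ is finitely generated on each side over its subring $C'$ generated by $k$, $z$ and all the $u_i^{\pm1}$.

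The invariants of $C'$ form a commutative affine $k$-algebra. By Noether normalization, this algebra is finite over a polynomial ring $\Lambda$ over $k$. Every weight space $M$ of $L$ is then finitely generated over $\Lambda$ on each side. For nonzero $c\in\Lambda$, the bimodule $M/cM$ is torsion on the left, and hence on the right by (D2). Together with the symmetric statement, this shows that $\Lambda\setminus\{0\}$ is a denominator set in the noetherian ring $L$. The localization is nonzero, and it satisfies (W1)--(W3) with $\Fract\Lambda$ in place of $k$.
\end{proof}

\subsection{Ideals that miss the coefficient ring}
Note that the right annihilator of a $(\sig,\de)$-ideal is a $(\sig,\de)$-ideal. In a $(\sig,\de)$-prime ring, therefore, every nonzero $(\sig,\de)$-ideal has zero right annihilator.

\begin{proposition}\label{relation}
Assume that $q$ is not a root of unity, or that $\chr\KK>0$. If $B$ is a $(\sig,\de)$-prime quotient of $A$, then $B[X;\sig,\de]$ has a nonzero $h$-ideal $I$ with $I\cap B=0$.
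\end{proposition}

\begin{proof}
Take $G=\langle h\rangle$, and let $L_0$ be a nonzero $G$-localization of $B$ with a weight structure. The kernel of the first localization is a $(\sig,\de)$-ideal. It is finitely generated on the left, so it is killed on the right by a single denominator, and is therefore zero. The localized ring is again $(\sig,\de)$-prime. Repeating this argument, we find that $B\subseteq L_0$ and that all the denominators are regular. So every nonzero ideal of $L_1:=L_0[X;\sig,\de]$ meets $B[X;\sig,\de]$ nontrivially.

Take $y$, $\chi$ and $\de'$ from Lemma \ref{step}. Let $\mathcal I$ be the annihilator of the left module $L_1/L_1y\cong L_0$, on which $y$ acts as $\de'$. This is an $h$-ideal with $\mathcal I\cap L_0=0$, so it suffices to prove that $\mathcal I\ne0$. If $\chi\notin\Omega$, then $\mathcal I$ contains a power of $y$.

If $\chi\in\Omega$, then $q$ is a root of unity, so $\chr\KK>0$. Since $\de'(C)=0$, the action of $L_1$ on $L_0$ commutes with right multiplication by $C$. Write $L_0=\sum_{j=1}^me_jC$ with $H$-eigenvectors $e_j$. The left $k$-linear map $a\mapsto(a\cdot e_1,\dots,a\cdot e_m)$ on $L_1^H$ has kernel $\mathcal I\cap L_1^H$. Its image lies in a finite direct sum of weight spaces of $L_0$, and so is finite dimensional over $k$. But $L_1^H$ is infinite dimensional over $k$, as it contains the powers of $u^{-1}y^n$, where $n>0$ and $u$ is a monomial in the $u_i^{\pm1}$ of weight $\chi^n$. Hence $\mathcal I\neq0$.
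\end{proof}

\section{Fractional separation in $q$-skew extensions}\label{secstep}

Keep the notation of \S\ref{basic}, and assume throughout this section that $\Spec A$ has fractional separation. In \S\S\ref{ssprimes}--\ref{ssone} we also assume that either $q=1$ or $q$ is not a root of unity. We fix a $(\sig,\de)$-prime quotient $B$ of $A$, and put $E:=B[X;\sig,\de]$.

\subsection{$h$-ideals of $E$}\label{ssprimes}
The three lemmas of this subsection are versions of standard facts on $q$-skew polynomial rings; compare \cite{G,GLet}.

\begin{lemma}\label{sdprime}
The algebra $B$ is pure, and its nonzero $(\sig,\de)$-ideals are regular. If $q\neq1$ or $\chr\KK=0$, then $B$ is $\sig$-prime.
\end{lemma}

\begin{proof}
Let $\mathfrak t$ be the largest ideal of dimension less than $\GK(B)$. It is $\sig$-stable. It is also $\de$-stable, because $\de$ induces a right module map $\mathfrak t\to B/\mathfrak t$. Its right annihilator is nonzero by (D2), so $\mathfrak t=0$.

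For a $\sig$-prime ideal $\fp$ and $i\ge0$, put
$$
\fp_{[i]}:=\{b\in B\mid\de^j(b)\in\fp\text{ for all }j<i\}.
$$
By \eqref{leib}, this is a $\sig$-ideal containing $\fp^i$, and $\de^i$ embeds the right module $\fp_{[i]}/\fp_{[i+1]}$ in $B/\fp$. The intersection of the $\fp_{[i]}$ is a $(\sig,\de)$-ideal contained in $\fp$. Some product of minimal $\sig$-primes is zero, so this intersection vanishes for one minimal $\sig$-prime $\fp$. Since $B/\fp$ is a torsionfree $B$-module and $\Fract B$ is artinian, only finitely many of the factors $\fp_{[i]}/\fp_{[i+1]}$ are nonzero. Hence $\fp^m=0$ for some $m$, and $\fp$ is the prime radical. A nonzero $(\sig,\de)$-ideal is not contained in $\fp$. It thus lies in no minimal prime, and is regular.

Under the last hypothesis, the binomial coefficients in \eqref{leib} are nonzero. For $\sig$-eigenvectors $a_1,\dots,a_m\in\fp$, the element $0=\de^m(a_1\cdots a_m)$ is then congruent modulo $\fp$ to a nonzero multiple of $\de(a_1)\cdots\de(a_m)$. So the $\sig$-ideal $\de(\fp)+\fp$ is nilpotent modulo $\fp$. Hence $\de(\fp)\subseteq\fp$, and $\fp=0$.
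\end{proof}

Put $F:=\Fract B$ and $E^*:=F[X;\sig,\de]$.

\begin{lemma}\label{monic}
Let $I$ be a nonzero $h$-ideal of $E$. Let $n$ be the least degree of a nonzero element of $I$, and let $\fl$ consist of $0$ and the leading coefficients of the elements of $I$ of degree $n$.

{\rm(a)} $\fl$ is a regular $\sig$-ideal of $B$. The ideal $IF$ of $E^*$ is generated on either side by a monic polynomial $f$ of degree $n$, and
$$
\fl f\subseteq I,\qquad h(f)=q^nf,\qquad fa=\sig^n(a)f\quad(a\in F).
$$

{\rm(b)} If $T$ is a $\sig$-stable subring of $F$ with $1\in\fl T$, then $f\in IT$.

{\rm(c)} If $q=1$, then $\fl$ is $\de$-stable and $fX=Xf$.
\end{lemma}

\begin{proof}
Clearly $\fl$ is a nonzero $\sig$-ideal. If $q=1$ and $g=\sum b_iX^i$, then
\begin{equation}\label{coeff}
Xg-h(g)X=\sum\de(b_i)X^i,
\end{equation}
so $\fl$ is $\de$-stable. In either case, $\fl$ is regular by Lemma \ref{sdprime}. Thus $IF$ contains a monic $f$ of degree $n$, and no nonzero element of smaller degree. The rest of (a) and (c) follows from the division algorithm and comparison of degrees. For (b), write $1=\sum b_it_i$ with $b_i\in\fl$ and $t_i\in T$. Then $f=\sum(b_if)\sig^{-n}(t_i)$.
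\end{proof}

\begin{lemma}\label{upper}
Let $P$ be a nonzero $h$-prime of $E$ with $P\cap B=0$. Then $\Fract(E/P)=E^*/PF$, and every nonzero $h$-ideal of $E/P$ meets $B$ in a nonzero $(\sig,\de)$-ideal.
\end{lemma}

\begin{proof}
The $h$-ideal $(PF\cap E)/P$ is finitely generated on the left, so it is killed on the right by a regular element of $B$. It is therefore zero. Thus $E/P$ is an order in $E^*/PF$, which is artinian since it is a finitely generated $F$-module. A nonzero $h$-ideal of $E/P$ is regular, so it generates the unit ideal of $E^*/PF$, and so it meets $B$ nontrivially. The intersection is $\de$-stable because $\de(b)=Xb-\sig(b)X$.
\end{proof}

\subsection{The case where $q$ is not a root of unity}
The identity \eqref{recip} below takes over the role that \cite[Lemma 3.3]{GL} plays for normal elements.

\begin{proposition}\label{generic}
Assume that $q$ is not a root of unity. Let $P$ be an $h$-prime of $E$ with $P\cap B=0$, and put $S=E/P$. Then $1\in I\,T_h(S)$ for every nonzero $h$-ideal $I$ of $S$.
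\end{proposition}

\begin{proof}
\emph{Step 1: $\de$ is inner on $F$.} By Proposition \ref{relation} and Lemma \ref{monic}, there is a polynomial $f=X^n+bX^{n-1}+\cdots$ with $n>0$, such that $h(f)=q^nf$ and $fa=\sig^n(a)f$ for $a\in F$. Comparing coefficients of $X^{n-1}$ gives $\sig(b)=qb$ and
$$
\binom n1_{q^{-1}}\sig^{n-1}\de(a)+b\sig^{n-1}(a)=\sig^n(a)b .
$$
Hence a scalar multiple $d$ of $b$ satisfies
$$
\sig(d)=qd,\qquad\de(a)=da-\sig(a)d\quad(a\in F).
$$
Put $Y:=X-d$. Then $E^*=F[Y;\sig]$ and $h(Y)=qY$.

Every polynomial $f=Y^n+\sum_{i<n}b_iY^i$ arising in Lemma \ref{monic} equals $Y^n$. Indeed, $\sig(b_i)=q^{n-i}b_i$ and $b_i\sig^i(a)=\sig^n(a)b_i$. As $F$ is $\sig$-simple, a nonzero $b_i$ would be a unit. Taking $a=b_i$ would then give $q^{(n-i)^2}=1$.

\emph{Step 2: ideals of denominators.} Say that a nonzero $\sig$-ideal $\fa$ of $B$ has \emph{type $m$}, where $m\ge0$, if
\begin{equation}\label{type}
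da-q^m\sig(a)d\in\fa\qquad\text{for all }a\in\fa.
\end{equation}
Type $0$ means $\de$-stable. A product of ideals of types $m$ and $m'$ has type $m+m'$. We claim that every nonzero $\sig$-ideal of $B$ contains an ideal of some type.

Let $J:=\{a\in B\mid ad\in B\}$. Since $da-\sig(a)d\in B$ for $a\in B$, this is a nonzero $\sig$-ideal, and $dJ\subseteq B$. For $a\in J$ we have
\begin{equation}\label{recip}
\bigl(da-q\sig(a)d\bigr)d=d(ad)-\sig(ad)d=\de(ad)\in B.
\end{equation}
So $J$ has type $1$. Now let $\fp$ be a nonzero $\sig$-prime of $B$ which does not contain $J$. For $a,b\in J$ and $c\in\fp$,
$$
a\de(c)b=(ad)cb-a\sig(c)(db)\in\fp.
$$
Hence $\de(\fp)\subseteq\fp$, and $\fp$ has type $0$. Every nonzero $\sig$-ideal contains a product of nonzero $\sig$-primes, so the claim follows.

Put $T:=T_\sig(B)$. By the claim, each $t\in T$ satisfies $t\fa+\fa t\subseteq B$ for an ideal $\fa$ of some type. By Proposition \ref{pureG}, $1\in\fb T$ for every nonzero $\sig$-ideal $\fb$ of $B$.

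\emph{Step 3: the case $P\neq0$.} Here $PF=Y^nE^*$, and $n=1$ because $E^*/PF=\Fract S$ is semisimple. So $S$ is the subring $B[d]$ of $F$. If $\fa$ satisfies \eqref{type}, then $\fa S=S\fa$ is a nonzero $h$-ideal of $S$. Consequently $T\subseteq T_h(S)$. By Lemma \ref{upper}, $1\in(I\cap B)T\subseteq I\,T_h(S)$.

\emph{Step 4: the case $P=0$.} Put $W:=T_h(E)$, and note that $Y$ is a unit of $\Fract E$. For $a\in B$ we have
$$
X\,aY^m=\sig(a)Y^m\,X+\bigl(da-q^m\sig(a)d\bigr)Y^m .
$$
If $\fa$ has type $m$, it follows that $E\fa Y^m=\fa Y^mE$. The intersection of this bimodule with $E$ is a nonzero $h$-ideal. So $t\fa+\fa t\subseteq B$ implies $tY^{-m}\in W$. Taking $\fa=J$ and $t=1$ gives $Y^{-1}\in W$. Thus each $t\in T$ satisfies $tY^{-m}\in W$ for all large $m$.

By Lemma \ref{monic}(b) and Step 1, $IT$ contains a power of $Y$. Hence $Y^{-j}\in IW$ for some $j\ge0$. The relation $YX=qXY+(1-q)Y^2$ gives, by induction,
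$$
XY^{-j}-q^jY^{-j}X=(1-q^j)Y^{-(j-1)} .
$$
Since $IW$ is an $E$-bimodule and $q$ is not a root of unity, we may lower $j$ to $0$.
\end{proof}

\subsection{The case $q=1$}\label{ssone}
Let $A':=A[v^{\pm1};\sig^{-1}]$. This algebra is admissible, being a quotient of the tower $A[v;\sig^{-1}][v';\sig]$, where $\sig$ is extended by $\sig(v)=v$.

\begin{lemma}\label{stable}
Assume that $q=1$ and that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\de=0$;
\item $\chr\KK>0$;
\item $\chr\KK=0$, $\Spec A'$ has fractional separation, and either $\de$ is locally nilpotent, or $\de$ is locally finite and $\sig$ has finite order.
\end{enumerate}
Then $1\in\fa\,T_{\sig,\de}(B)$ for every nonzero $(\sig,\de)$-ideal $\fa$ of $B$.
\end{lemma}

\begin{proof}
In cases (i) and (ii) we show that $T_{\sig,\de}(B)=T_\sig(B)$, so that Proposition \ref{pureG} applies. This is trivial in case (i).

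In case (ii), it suffices to show that each regular $\sig$-prime $\fp$ contains a regular $(\sig,\de)$-ideal. Apply Lemma \ref{monic} to the ideal given by Proposition \ref{relation}. We obtain a regular $(\sig,\de)$-ideal $\fl$ and a monic $f=\sum_{i=0}^nb_iX^i$ with $n>0$ and $\fl b_i\subseteq B$. We may assume that $\fl\not\subseteq\fp$. The constant terms in $fa=\sig^n(a)f$ give
$$
\sum_{i=0}^nb_i\de^i(a)=\sig^n(a)b_0 .
$$
Let $c\in\fp_{[n]}$ and $l,l'\in\fl$. Substitute $a=cl'$ and multiply on the left by $l$. By \eqref{leib}, we get $l\de^n(c)l'\in\fp$. Hence $\de^n(c)\in\fp$. So $\fp_{[n]}$ is a $(\sig,\de)$-ideal, and it is regular since it contains $\fp^n$.

In case (iii), $B$ is $\sig$-prime. If $\de$ is locally nilpotent, let $\Gamma=\langle v\rangle$ be infinite cyclic. Otherwise let it be cyclic of the same order as $\sig$. Form the skew group algebra $B':=B\rtimes\Gamma$, with $vb=\sig^{-1}(b)v$. This is a quotient of $A'$. It is pure, being prime if $\Gamma$ is infinite, and free of finite rank over $B$ otherwise. The rule $D(bv^i):=v\de(b)v^i$ defines an ordinary derivation of $B'$. It is locally finite, because $D^m(bv^i)=v^m\de^m(b)v^i$.

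Choose a finite dimensional generating subspace $V$ of $B'$ which is $\Gamma$-graded and $D$-stable. Let $G_1$ be the smallest algebraic subgroup of $GL(V)$ whose Lie algebra contains $D|_V$. In characteristic zero, $G_1$ is connected and commutative, acts rationally on $B'$ by automorphisms, and has the same stable subspaces as $D$. The character group $\widehat\Gamma$ acts through the grading and conjugates $D$ to scalar multiples of $D$, so it normalizes $G_1$. Thus $G:=\widehat\Gamma G_1$ is a solvable algebraic group. The $G$-ideals of $B'$ are exactly the ideals $\fb B'$ with $\fb$ a $(\sig,\de)$-ideal of $B$.

By Proposition \ref{pureG}, $1=\sum a_it_i$ with $a_i\in\fa$ and $t_i\in T_G(B')$. The ring $T_G(B')$ is $\Gamma$-graded by \S\ref{ssgroups}, so we may take the $t_i$ of trivial degree. Then $t_i\fb+\fb t_i\subseteq B$ for some nonzero $(\sig,\de)$-ideal $\fb$ of $B$. As $\fb$ is regular, $t_i\in T_{\sig,\de}(B)$.
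\end{proof}

\begin{proposition}\label{one}
Assume the hypotheses of Lemma \ref{stable}. Let $P$ be an $h$-prime of $E$ with $P\cap B=0$, and put $S=E/P$. Then $1\in I\,T_h(S)$ for every nonzero $h$-ideal $I$ of $S$.
\end{proposition}

\begin{proof}
If $\fb$ is a nonzero $(\sig,\de)$-ideal of $B$, then $\fb S=S\fb$ is a nonzero $h$-ideal of $S$. Hence $T_{\sig,\de}(B)\subseteq T_h(S)$. For $P\ne0$, the result now follows from Lemmas \ref{upper} and \ref{stable}.

For $P=0$, take $f$ as in Lemma \ref{monic}. By that lemma and Lemma \ref{stable}, $f\in I\,T_h(E)$ and $fE=Ef$. The nonzero $h$-ideal $E\cap fE$ is an ideal of denominators for $f^{-1}$. Thus $f$ is a unit of $T_h(E)$.
\end{proof}

\subsection{Carrying fractional separation from $A$ to $R$}
We first reduce local finiteness to the two alternatives in Lemma \ref{stable}(iii).

\begin{lemma}\label{dichotomy}
Assume that $\chr\KK=0$, $q=1$, $\de$ is locally finite, and $\sig$ has infinite order. Then $\de-c(\mathrm{id}-\sig)$ is locally nilpotent on $A$ for some $c\in\KK$.
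\end{lemma}

\begin{proof}
For an affine map $g(z)=\la z+\alpha$ of $\KK$, let $A_g$ be the intersection of the $\la$-eigenspace of $\sig$ with the generalized $\alpha$-eigenspace of $\de$. Then $A=\bigoplus_gA_g$, and the Leibniz rule gives $A_gA_{g'}\subseteq A_{gg'}$. Since $A$ is a domain of finite GK-dimension, $M:=\{g\mid A_g\ne0\}$ is a monoid with no free subsemigroup of rank two.

Some $g\in M$ has a multiplier $\la$ which is not a root of unity. Let $c$ be its fixed point, and suppose that some $g'\in M$ moves $c$. The field generated by the coefficients of $g$ and $g'$ has an absolute value with $|\la|\ne1$ \cite[Lemma 4.1]{Tits}. For large $m$, the maps $g$ and $g^mg'$ are both contractions, or both inverses of contractions, and their fixed points differ. High powers of the two contractions send a disc containing both fixed points into disjoint subdiscs, and so generate a free semigroup. The same is then true of their inverses. This is a contradiction. So every member of $M$ fixes $c$, that is, satisfies $\alpha=c(1-\la)$.
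\end{proof}

\begin{theorem}\label{carry}
Let $R=A[X;\sig,\de]$ be as in \S\ref{basic}, with $q$ arbitrary. If $\chr\KK=0$ and $q$ is a root of unity, assume that $\de$ is locally finite. If $\Spec A$ has fractional separation, then so does $\Spec R$.
\end{theorem}

\begin{proof}
Each $(\sig,\de)$-ideal $\fa$ of $A$ generates the $h$-ideal $\fa R=R\fa$. Hence every $h$-prime of $R$ contracts to a $(\sig,\de)$-prime of $A$, and every $h$-prime quotient of $R$ has the form $E/P$ with $P\cap B=0$. By Lemma \ref{descent} and Propositions \ref{generic} and \ref{one}, the theorem holds when $q$ is not a root of unity, and whenever Lemma \ref{stable} applies.

In particular it holds when $\de=0$, since we may then take $q=1$. Two applications of this case show that $\Spec A'$ has fractional separation. The case $q=1$ follows: in the situation of Lemma \ref{dichotomy} we first replace $X$ by $X-c$, which replaces $\de$ by $\de-c(\mathrm{id}-\sig)$.

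Finally, let $q$ have finite order $\ell>1$. By \eqref{leib}, $X^\ell a=\sig^\ell(a)X^\ell+\de^\ell(a)$. So $R':=A[X^\ell;\sig^\ell,\de^\ell]$ is a $q$-skew tower whose last parameter is $1$, and $\Spec R'$ has fractional separation. As $R$ is generated by $1,X,\dots,X^{\ell-1}$ as an $R'$-module on either side, Lemma \ref{finite} applies.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P\subsetneq Q$ be primes of $R$ with $\height(Q/P)=1$. We must show that $\GK(R/P)=\GK(R/Q)+1$. Let $\ol\KK$ be an algebraic closure of $\KK$, and put $\ol R:=R\otimes_\KK\ol\KK$. By Theorem \ref{carry} and induction on $N$, $\Spec\ol R$ has fractional separation. So the desired statement holds in $\ol R$, by Proposition \ref{bridge}.

Primes of $\ol R$ contract to primes of $R$. Any ideal $I$ of $\ol R$ is defined over a finite extension of $\KK$, whence
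\begin{equation}\label{basechange}
\GK_{\ol\KK}(\ol R/I)=\GK_\KK\bigl(R/(I\cap R)\bigr).
\end{equation}
Choose a prime $Q'$ minimal over $Q\ol R$, and a prime $P'\subseteq Q'$ minimal over $P\ol R$. Regular elements of $R/P$ are regular in the noetherian ring $\ol R/P\ol R$, so they lie in none of its minimal primes. Hence $P'\cap R=P$, and likewise $Q'\cap R=Q$. Along a saturated chain from $P'$ to $Q'$, the dimension drops by one at each step. By \eqref{basechange}, the members of the chain have distinct contractions, all lying between $P$ and $Q$. So the chain has length one, and \eqref{basechange} gives the result.
\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{example}\label{exfinite}
\emph{Let $\chr\KK=0$, and let $q\in\KK$ be a root of unity, of order $\ell\ge1$. There is a non-catenary $q$-skew tower whose last parameter is $q$, and in which all the earlier $\de_j$ are locally nilpotent.}

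We start from a variant of an example of Bell and Sigurdsson \cite{BS}. Let
$$
B:=\KK[x,y,z][\theta;\partial],\qquad\partial(x)=2yz,\quad\partial(y)=(x+y^2)z,\quad\partial(z)=0.
$$
A nonzero prime of $B$ properly contained in $(x,y)$ would contract to the ideal of a $\partial$-stable plane curve over $\KK(z)$ passing through the origin. On that curve $\partial\neq0$, and $w:=1+x+y^2$ is nonzero with $\partial(w)=w\partial(x)$. So $dw/w=dx$. As $dw/w$ has only simple poles, $x$ is constant on the curve. Then $y=0$ there, which is absurd. Thus $0\subset(x,y)\subset(x,y,z)$ is a saturated chain of primes. The chain $0\subset(z)\subset(x,z)\subset(x,y,z)$ is longer, so $B$ is not catenary.

Rename $x,y,z$ as $u_1,u_2,u_3$. Let $A$ be generated by a central element $t$, commuting elements $u_1,u_2,u_3$ and commuting elements $v_1,v_2,v_3$, with $[v_i,u_i]=t^\ell$ and $[v_i,u_j]=0$ for $i\ne j$. This is a tower with trivial automorphisms and locally nilpotent derivations. Let $\sig$ fix the $u_i$ and $v_i$ and send $t$ to $q^{-1}t$. Put
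$$
d:=t^{-1}\Bigl(1+\sum_i\partial(u_i)v_i\Bigr),\qquad\de(a):=da-\sig(a)d.
$$
Then $\de(t)=(1-q^{-1})td$, $\de(u_i)=t^{\ell-1}\partial(u_i)$ and $\de(v_i)\in\sum_jAv_j$. So $\de$ is a $\sig$-derivation of $A$, and $\sig\de=q\de\sig$.

Let $e_{ij}$, for $0\le i,j<\ell$, be matrix units. Using $\prod_{j=1}^{\ell-1}(1-q^j)=\ell$, one checks that
$$
u_i\mapsto u_i\cdot1,\quad v_i\mapsto0,\quad t\mapsto\sum_{j=1}^{\ell-1}(1-q^j)e_{j-1,j},\quad X\mapsto\ell\theta e_{0,\ell-1}+\sum_{j=1}^{\ell-1}e_{j,j-1}
$$
defines a homomorphism $A[X;\sig,\de]\to M_\ell(B)$. The image of $Xt$ is a diagonal matrix with distinct entries in $\KK$. So the image contains all the $e_{jj}$, and it follows that the map is onto. Therefore $A[X;\sig,\de]$ is not catenary.
\end{example}

\begin{example}\label{exskew}
\emph{Condition {\rm(ii)} of Definition \ref{deftower} cannot be dropped, even if all the $\de_j$ are locally nilpotent.} The example is modelled on $U_q(\mathfrak{sl}_2)$. Let $\la\in\KK^*$ have infinite order, and put $a(s):=t(s-1)(\la s-1)\in\KK[t,s]$. Form $R$ by adjoining $e$ and then $f$, with $t$ central and
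$$
es=\la se,\qquad fs=\la^{-1}sf,\qquad fe-ef=a(\la^{-1}s)-a(s).
$$
The element $c:=ef-a(s)$ is central, and $R/(c)$ is a generalized Weyl algebra and a domain. The prime $Q:=(e,f,s-1)$ contains $c$, and $R/Q=\KK[t]$.

Let $\fp$ be a prime with $(c)\subsetneq\fp\subseteq Q$. Work modulo $c$, and invert $\KK[t]\setminus\{0\}$. The normal element $s$ is not in $\fp$, so $\fp$ is stable under conjugation by $s$. Hence $\fp$ is graded by the degree in $e$ minus the degree in $f$, and it contains a polynomial $b(s)$ with $b(0)\ne0$. For large $n$, the polynomials $b(\la^{\pm n}s)$ are coprime to $b(s)$, whence $e^n,f^n\in\fp$. So $\fp$ has finite codimension over $\KK(t)$, which forces $\fp=Q$. Therefore $0\subset(c)\subset Q\subset Q+(t)$ is saturated, while $0\subset(t)\subset(t,e)\subset(t,e,f)\subset Q+(t)$ is a longer chain of primes.
\end{example}

\begin{example}\label{exnormal}
\emph{Normal separation can fail under the hypotheses of Theorem \ref{main}.} Let $\chr\KK=0$ and $R:=\KK[x,y][\theta;x\partial_x-y\partial_y][g;\sig]$, where $\sig$ interchanges $x$ and $y$ and sends $\theta$ to $-\theta$. With the generators $x+y$, $x-y$, $\theta$, $g$, this algebra satisfies the hypotheses of the theorem. Grade $S:=R/(xy,\,g^2-1)$ by the total degree in $x$ and $y$. Then $S_0$ is a prime ring, free of rank $2$ over $\KK[\theta]$.

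For $n>0$, the right $\KK[\theta]$-module $S_n$ is free on $x^n$, $y^n$, $x^ng$, $y^ng$. Left multiplication by $\theta$ acts on these four elements as right multiplication by the distinct polynomials $\pm\theta\pm n$. Multiplication by $g$ on the two sides permutes them transitively. So every nonzero $S_0$-sub-bimodule of $S_n$ contains nonzero multiples of all four, and has rank $4$. In particular, each nonzero graded ideal contains a nonzero element $x^nb(\theta)$, and so $S$ is prime.

If the prime ideal $S_{>0}$ contained a nonzero normal element, with lowest component $u$, then $uS_0$ would be a nonzero $S_0$-sub-bimodule of some $S_n$, $n>0$, of rank at most $2$. This is impossible.
\end{example}

\end{document}
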